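\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\se}{\mathsf e}
\newcommand{\sk}{\mathsf k}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Ill prepared data in the whole space]{Ill prepared data for the Navier-Stokes equations in the whole space: global regularity and a logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemin, Gallagher and Paicu constructed global smooth solutions of the Navier-Stokes equations on $\T^2\times\R$ for data which depend on $\e x_3$, have a small analytic profile, and have a vertical velocity of size $\e^{-1}$. In $\R^3$ such a result was known for the sizes $\e^{-\alpha}$ with $\alpha<1$. We reach the size $\e^{-1}|\log\e|^{-1/2}$ in $\R^3$. In both domains we allow the profile to contain an arbitrarily large horizontal part. We then prove that this power of the logarithm is the exact threshold for bounds which are uniform in $\e$: above it, in $\R^3$, a small analytic profile can generate a rescaled solution of size almost $\e^{-1}$.
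\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the incompressible Navier-Stokes system
$$
(NS)\qquad \partial_tu+u\cdot\nabla u-\Delta u=-\nabla p,\qquad \dive u=0,\qquad u|_{t=0}=u_{0,\e}
$$
in $\Omega=\Omega_h\times\R$, where $\Omega_h$ is $\R^2$ or $\T^2$, for data of the form
\begin{equation}\label{data}
u_{0,\e}(x)=\Bigl(v_0^h,\frac1\e v_0^3\Bigr)(x_h,\e x_3).
\end{equation}
Here $\e$ is small and $v_0$ is a divergence free vector field, called the \emph{profile}. The \emph{rescaled solution} $v$ is defined by $u(t,x)=(v^h,\e^{-1}v^3)(t,x_h,\e x_3)$. We ask how large the profile may be if $u$ is to be globally smooth and $v$ bounded independently of $\e$.

\subsection{Some known results}

\subsubsection{Small data}
By the theorem of H. Fujita and T. Kato \cite{FK}, data which are small in $\dot H^{1/2}(\R^3)$ generate global smooth solutions. H. Koch and D. Tataru \cite{KT} extended this to $BMO^{-1}$. Theorems of this type require smallness in $\dot B^{-1}_{\infty,\infty}$. For a fixed profile with $v_0^3\neq0$, the norm of \eqref{data} in that space is of order $\e^{-1}$.

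\subsubsection{Large data varying slowly in one direction}
J.-Y. Chemin and I. Gallagher \cite{CG} proved global regularity in $\R^3$ for the ``well prepared'' profiles $(V_0^h,0)+\e w_0$, with no smallness condition on $V_0^h$ or $w_0$. The ``ill prepared'' case was solved in a periodic setting by J.-Y. Chemin, I. Gallagher and M. Paicu.

\begin{theoA}[\cite{CGP}]
Let $\Omega=\T^2\times\R$ and $a>0$. There exist $\eta_1,\e_1>0$ such that the solution of $(NS)$ with data \eqref{data} is global and smooth whenever $\|e^{a|D_3|}v_0\|_{H^4}\le\eta_1$ and $0<\e<\e_1$.
\end{theoA}

Their proof bounds $v$ uniformly in $\e$, and periodicity is used to exclude low horizontal frequencies. In $\R^3$, M. Paicu and Z. Zhang treated the profiles $\e^{1-\alpha}w_0$, with $w_0$ small and analytic, for $\alpha=1/2$ in \cite{PZ1} and for $1/2<\alpha<1$ in \cite{PZ2}. To our knowledge this is the best result in $\R^3$. Y. Chen, B. Han and Z. Lei \cite{CHL} reached $\alpha=1$ in $\R^n$ for $n\ge4$, and in $\R^3$ for a dissipation $(-\Delta)^{s/2}$ with $1\le s<2$. They point out that the case of $(NS)$ in $\R^3$ remains open. Large vertical velocities can also be handled without analyticity (see for instance \cite{Fj}), at the price of an exponentially small horizontal velocity.

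\subsection{Statement of the main results}
For $a>0$ we set
$$
\|f\|_{X_a}=\|e^{a|D_3|}f\|_{H^4}+\||D_h|^{-1}f^3\|_{L^2}.
$$

\begin{theo}\label{th1}
Let $a>0$, and let $V_0=(V_0^h,0)$ be a divergence free vector field, of any size, such that $e^{a|D_3|}V_0\in H^4$ and $e^{a|D_3|}|D_h|^{-1/2}V_0\in L^2$. There exist $\eta,\e_0>0$ with the following property. Let $0<\e<\e_0$, and let $f_0$ be a divergence free vector field such that
$$
\|f_0\|_{X_a}\le
\begin{cases}
\eta\,|\log\e|^{-1/2}&\text{if }\Omega=\R^3,\\
\eta&\text{if }\Omega=\T^2\times\R.
\end{cases}
$$
Then the data \eqref{data} with profile $v_0=V_0+f_0$ generate a global smooth solution of $(NS)$. When $\Omega=\R^3$, there are $a',C>0$, depending only on $a$ and $V_0$, such that
\begin{equation}\label{unif}
\sup_{0\le t\le\e^{-2}}\|e^{a'|D_3|}v(t)\|_{L^2}\le C.
\end{equation}
\end{theo}

One would like to remove the logarithm. The next theorem shows that, as far as \eqref{unif} is concerned, it cannot even be improved.

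\begin{theo}\label{th2}
Let $\Omega=\R^3$, and let $f_0$ be a divergence free Schwartz vector field which is axisymmetric, with or without swirl. Assume that $f_0^h$ is even and $f_0^3$ is odd in $x_3$, and that $\partial_3f_0^3(\cdot,0)\not\equiv0$. There exist a constant $C_1$ and, for each $\beta\in(0,1)$, a constant $C_\beta$ with the following property. Let $\delta,\e\in(0,1]$ satisfy
$$
\delta^2|\log\e|\ge C_\beta,
$$
and take $v_0=\delta f_0$. Then $T=e^{C_1/\delta^2}$ is at most $\e^{-1}$, and either the solution blows up no later than $T$, or
$$
\sup_{0\le t\le T}\|(1+|D_3|)^5v(t)\|_{L^2}\ge\e^{-1+\beta}.
$$
\end{theo}

\noindent{\bf Remarks}
\begin{itemize}
\item In $\R^3$ the data of Theorem \ref{th1} can have size $\e^{-1}|\log\e|^{-1/2}$ in $\dot B^{-1}_{\infty,\infty}$, against $\e^{-\alpha}$ in \cite{PZ1,PZ2}. The condition $|D_h|^{-1}f_0^3\in L^2$ holds for every divergence free Schwartz field, because $\wh f_0^3$ vanishes on $\{\xi_h=0\}$.

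\item On $\T^2\times\R$ the second term in $\|f_0\|_{X_a}$ is controlled by the first, and the last condition on $V_0$ means that its horizontal average is zero. Theorem A is thus the case $V_0=0$. We use Theorem A at the last step of the proof in this domain, but not in $\R^3$.

\item The field $f_0=e^{-|x|^2}\bigl((2x_3^2-1)x_h,\ 2x_3(1-|x_h|^2)\bigr)$ belongs to every $X_a$ and satisfies the hypotheses of Theorem \ref{th2}. So the uniform bounds behind Theorem A are false in $\R^3$, however small the fixed amplitude $\delta$ is. The time $e^{C_1/\delta^2}$ is optimal up to the constant, by Proposition \ref{nonlin} below.

\item Theorem \ref{th2} is not a blow-up result. For profiles without swirl the solution is global \cite{UY}, and the second alternative holds. We do not decide whether all small analytic profiles generate global solutions in $\R^3$ when $\delta$ is independent of $\e$. We show that this cannot be proved through uniform bounds on $v$.
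\end{itemize}

The decreasing radius of analyticity in Section \ref{secgain} comes from \cite{Ch,CGP}. So does the use of the identity $\partial_3v^3=-\dive_hv^h$. The comparison with a family of two dimensional flows comes from \cite{CG}. The sources for the proof of Theorem \ref{th2} are given in Section \ref{secloss}.

\section{Structure of the proof}

\subsection{Reduction to a rescaled problem}
With $\Delta_\e=\Delta_h+\e^2\partial_3^2$, the rescaled solution satisfies
\begin{equation}\label{RNS}
\partial_tv+v\cdot\nabla v-\Delta_\e v=-(\nabla_hq,\e^2\partial_3q),\qquad\dive v=0.
\end{equation}
From now on $(\xi,\zeta)$ denote the Fourier variables dual to $(x_h,x_3)$. In the periodic case $d\xi$ is the counting measure on $\mathbb Z^2$.

For divergence free $f$ and $f'$, let $N$ be the Fourier transform of $\frac12(f\otimes f'+f'\otimes f)$, with blocks $N^{hh}$, $N^{3h}$, $N^{33}$. We set
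$$
S=\xi\cdot N^{hh}\xi+2\zeta\,\xi\cdot N^{3h}+\zeta^2N^{33},\qquad d=|\xi|^2+\e^2\zeta^2,
$$
and we define the divergence free field $Q=Q(f,f')$ by
\begin{equation}\label{Q}
\wh Q^h=-i(N^{hh}\xi+\zeta N^{3h})+i\xi\frac Sd,\qquad
\wh Q^3=-i(\xi\cdot N^{3h}+\zeta N^{33})+i\e^2\zeta\frac Sd.
\end{equation}
Taking $f=f'=v$, we have $\wh q=-S/d$, and \eqref{RNS} reads $\partial_tv-\Delta_\e v=Q(v,v)$.

Let $V=(V^h,0)$, where $V^h(\cdot,\cdot,x_3)$ solves the two dimensional Navier-Stokes equations with data $V_0^h(\cdot,x_3)$. We put
$$
\cI F(t)=\int_0^te^{(t-s)\Delta_\e}F(s)\,ds,\qquad \cK f=2\,\cI Q(V,f),\qquad \cE=Q(V,V)+\Delta_\e V-\partial_tV.
$$
Then $v=V+g+r$ solves \eqref{RNS} as soon as
\begin{align}
g&=e^{t\Delta_\e}f_0+\cI\cE+\cK g,\label{eqg}\\
r&=\cK r+\cI Q(g+r,g+r).\label{eqr}
\end{align}

\subsection{Definition of the functional setting}

\subsubsection{A model problem}
This paragraph is formal and serves only as motivation. Let $\Omega=\R^3$ and $\e=0$, and let $v_0$ have size $\delta$. The mass $m=\int v^3dx_h$ vanishes initially. However $\partial_tm=-\partial_3\int(v^3)^2dx_h$, so $m$ soon has size $\delta^2$. On the torus the pressure prevents this. For large $t$ one expects $v^3\approx m\,(4\pi t)^{-1}e^{-|x_h|^2/4t}$, which gives
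$$
t\,\partial_tm+\frac1{8\pi}\partial_3(m^2)=0.
$$
This is the Burgers equation in the time $\log t$. A shock forms when $\log t\sim\delta^{-2}$, a time scale familiar from quadratic wave equations \cite{JK}. The terms containing $\e$ become effective at $t\sim\e^{-2}$, which comes first when $\delta^2|\log\e|$ is small. The mass also creates a horizontal velocity of order $|x_h|^{-1}$. Our norms must therefore tolerate a singularity $|\xi|^{-1}$ in $\wh v^h$.

\subsubsection{Functional setting}
We introduce a parameter $\kappa\in(0,1/e]$ and work on the time interval $[0,\kappa^{-2}]$. In $\R^3$ we take $\kappa=\e$. In $\T^2\times\R$ it will be fixed in terms of $a$ and $V_0$, and we assume $\e\le\kappa$. Until the end of Section \ref{secgain}, constants $C$ may depend on $a$ and $V_0$, and in the periodic case on $\kappa$. They never depend on $\e$ or $f_0$. Let
$$
\cL=|\log\kappa|,\quad \ell_t=(1+t)^{-1/2},\quad \omega_t=1+\frac{|\xi|}{\ell_t},\quad \Lambda=|\xi|+\kappa,\quad Z=1+|\zeta|.
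$$
For a function $F$ of $\xi$ we define
$$
|F|_{k,t}=\|\omega_t^kF\|_{L^2},\qquad
\langle F\rangle_t=\ell_t^{-1}\bigl(|\Lambda F|_{3,t}+\|F\|_{L^1}\bigr)+\cL^{-1/2}\|F\|_{L^2}.
$$
To a vector field $f$ we associate the function of $\zeta$
$$
[f]_t(\zeta)=\langle\wh f^h(\cdot,\zeta)\rangle_t+\ell_t^{-1}|\wh f^3(\cdot,\zeta)|_{4,t}.
$$
All these quantities are nondecreasing functions of the modulus of the Fourier transform.

\subsection{Main steps of the proof}
The first proposition concerns the two dimensional flow.

\begin{prop}\label{twoD}
Let $\nu_t(\zeta)=|\wh V(t,\cdot,\zeta)|_{4,t}$. There exist $a_1\in(0,a]$ and $M$, depending only on $a$ and $V_0$, such that
$$
\|Z^2e^{a_1|\zeta|}\nu_t\|_{L^2}\le M(1+t)^{-1/4}\qquad\text{for all }t\ge0.
$$
\end{prop}

Decreasing $a$ only weakens the assumption on $f_0$. In what follows we therefore write $a$ for $a_1$.

\begin{prop}\label{lin}
Assume that $\|f_0\|_{X_a}\le\delta$ and $\e\cL\le\delta^2$. Then \eqref{eqg} has a divergence free solution on $[0,\kappa^{-2}]$, and $\gamma(t)=\|e^{a|\zeta|}[g(t)]_t\|_{L^2}$ satisfies
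$$
\sup_{t\le\kappa^{-2}}\gamma(t)^2+\int_0^{\kappa^{-2}}\gamma(t)^2\frac{dt}{1+t}\le C\delta^2.
$$
\end{prop}

The integral bound contains no logarithm. This is what keeps the remainder of size $\delta^2$ for an exponentially long time.

\begin{prop}\label{nonlin}
There is a constant $\eta_0>0$ with the following property. Under the assumptions of Proposition \ref{lin}, let $T\le\kappa^{-2}$ satisfy $\delta^2\log(e+T)\le\eta_0^2$. Then \eqref{eqr} has a divergence free solution on $[0,T]$ such that
$$
[r(t)]_t(\zeta)\le C\delta^2Z^{-2}e^{-a|\zeta|/4}.
$$
\end{prop}

\subsection{Proof of Theorem \ref{th1} assuming the three propositions}
Let $T=\kappa^{-2}$, so that $\log(e+T)\le3\cL$. Let $\delta$ be the upper bound for $\|f_0\|_{X_a}$ in the theorem. If $\eta$ and then $\e_0$ are small enough, the propositions apply, and $f=g+r$ satisfies
\begin{equation}\label{fbound}
\sup_{t\le T}\|e^{a|\zeta|/4}[f(t)]_t\|_{L^2}\le C\delta.
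\end{equation}
In particular $v=V+f$ is a mild solution which is bounded in $H^4$ on $[0,T]$. By uniqueness, the smooth solution of $(NS)$ exists beyond $T$ and is given by $v$.

Since $\ell_T\le\kappa$ and $\ell_T\omega_T\le\Lambda$, we have $|\wh f^h|_{4,T}+\kappa^{-1}|\wh f^3|_{4,T}\le[f]_T$. Hence, at time $T$,
\begin{equation}\label{final}
\begin{gathered}
\|e^{a|\zeta|/4}\omega_T^4\wh f^h\|_{L^2}+\kappa^{-1}\|e^{a|\zeta|/4}\omega_T^4\wh f^3\|_{L^2}\le C\delta,\\
\|e^{a|\zeta|}\omega_T^4\wh V\|_{L^2}\le M\kappa^{1/2}.
\end{gathered}
\end{equation}

Suppose first that $\Omega=\R^3$. By \eqref{fbound}, $\|e^{a|D_3|/4}f(t)\|_{L^2}\le C\delta\cL^{1/2}=C\eta$. Together with Proposition \ref{twoD}, this gives \eqref{unif}. Now consider
$$
\widetilde u(x)=\e^{-1}u(T,x/\e)=(\e^{-1}v^h,\e^{-2}v^3)(T,x_h/\e,x_3).
$$
As $\omega_T\ge1+|\xi|/\e$, the bounds \eqref{final} give $\|\widetilde u\|_{H^1}\le C(\delta+\e^{1/2})$, which tends to zero with $\e$. By the Fujita-Kato theorem, $\widetilde u$ generates a global smooth solution. By scaling, so does $u(T)$.

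Suppose now that $\Omega=\T^2\times\R$. Let $\eta_1,\e_1$ be given by Theorem A for the radius $a/8$. As $\omega_T\ge1+|\xi|$, we have $\|e^{a|D_3|/8}V(T)\|_{H^4}\le C_aM\kappa^{1/2}$, where $C_a$ depends only on $a$. We fix $\kappa$ so that this is at most $\eta_1/2$. We then choose $\eta$ so small that \eqref{final} gives $\|e^{a|D_3|/8}f(T)\|_{H^4}\le\eta_1/2$, and finally $\e_0\le\e_1$. Theorem A applies to the profile $v(T)$. \qed

\section{The action of the weights on products and on the heat operator}

For $t\le\kappa^{-2}$ we have
\begin{equation}\label{basic}
\e\le\kappa\le\sqrt2\,\ell_t,\qquad\Lambda\le\sqrt2\,\ell_t\omega_t,\qquad \omega_t\le2\Lambda/\ell_t\ \text{ if }|\xi|>\ell_t,
\end{equation}
and
\begin{equation}\label{volume}
\int\omega_t^{-4}d\xi\le C\ell_t^2,\qquad\int\Lambda^{-1}\omega_t^{-4}d\xi\le C\ell_t,\qquad\int_{|\xi|\le1}\Lambda^{-2}d\xi\le C\cL.
\end{equation}
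In $\R^2$ the bounds \eqref{volume} follow by direct integration. In the periodic case they are trivial, because $C$ may depend on $\kappa$.

\begin{lemma}\label{prod}
For $t\le\kappa^{-2}$ and $k\in\{3,4\}$,
\begin{align}
|F*G|_{k,t}&\le C\ell_t|F|_{k,t}|G|_{k,t},\label{p1}\\
|F*G|_{k,t}&\le C\ell_t|F|_{k,t}\langle G\rangle_t,\label{p2}\\
\langle F\rangle_t&\le C|F|_{4,t},\label{p3}\\
\langle\Lambda^{-1}F\rangle_t&\le C\bigl(\|F\|_{L^\infty}+\ell_t^{-1}|F|_{3,t}\bigr).\label{p4}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{volume}, $\|F\|_{L^1}\le C\ell_t|F|_{2,t}$. Young's inequality and the subadditivity of $\omega_t$ give \eqref{p1}, and \eqref{basic} gives \eqref{p3}.

For \eqref{p2}, write $G=G_1+G_2$ with $G_1=\mathbf 1_{|\xi|\le\ell_t}G$. Since $\omega_t$ is submultiplicative,
$$
|F*G_1|_{k,t}\le|F|_{k,t}\|\omega_t^kG_1\|_{L^1}\le16\,\ell_t|F|_{k,t}\langle G\rangle_t.
$$
By \eqref{basic} we have $|G_2|_{4,t}\le2\langle G\rangle_t$, so \eqref{p1} applies to $F*G_2$.

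For \eqref{p4}, the bounds \eqref{volume} give $\langle\mathbf 1_{|\xi|\le\ell_t}\Lambda^{-1}\rangle_t\le C$. On $\{|\xi|>\ell_t\}$ we use \eqref{p3} and \eqref{basic}.
\end{proof}

For $0\le s<t$ let
$$
\se=e^{-(t-s)|\xi|^2/2},\qquad\sigma=\Bigl(\frac{1+t}{t-s}\Bigr)^{1/2}\ge1.
$$
The symbol of $e^{(t-s)\Delta_\e}$ is at most $\se^2$. Since $\omega_t\le\omega_s(1+\sqrt{t-s}\,|\xi|)$, we have for $k\le4$
\begin{equation}\label{heat1}
\omega_t^k\se\le C\omega_s^k,\qquad|\xi|\se\le(t-s)^{-1/2}=\sigma\ell_t,\qquad\omega_t\se\le2\sigma.
\end{equation}
Moreover, for $k\in\{3,4\}$ and $t\le\kappa^{-2}$,
\begin{equation}\label{heat2}
\ell_t^{-1}|\se F|_{k,t}\le C\bigl(\|F\|_{L^\infty}+\ell_s^{-1}|F|_{k,s}\bigr).
\end{equation}
Indeed, if $1+t\le2(1+s)$ this follows from \eqref{heat1}. Otherwise $t-s\ge(1+t)/2$, so that $\se\le C\omega_t^{-6}$, and we use \eqref{volume}.

The next lemma reduces the system to a scalar inequality, which has the form of the model problem. The convolutions in its statement are in $\zeta$.

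\begin{lemma}\label{bil}
Let $f$ and $f'$ be divergence free, and let $0\le s<t\le\kappa^{-2}$. Then
\begin{align}
[e^{(t-s)\Delta_\e}Q(f,f')]_t&\le C\,\frac{Z+\sigma}{1+s}\,\bigl([f]_s*[f']_s\bigr),\label{b1}\\
[e^{(t-s)\Delta_\e}Q(V(s),f)]_t&\le C\,(t-s)^{-1/2}\ell_s\,\bigl((Z\nu_s)*[f]_s\bigr).\label{b2}
\end{align}
\end{lemma}

\begin{proof}
We first observe that $|\xi||\zeta|/d\le2Z/\Lambda$. Indeed $|\xi|^2|\zeta|\le Zd$. We also have $\kappa|\xi||\zeta|\le Zd$: in $\R^3$ because $\kappa=\e$, and in the periodic case because $\kappa|\xi|\le|\xi|^2$. Using also $\e|\zeta||\xi|\le d$, we deduce from \eqref{Q} that
\begin{equation}\label{point}
\begin{aligned}
|\wh Q^h|&\le C\bigl(|\xi||N^{hh}|+|\zeta||N^{3h}|+Z\Lambda^{-1}|\zeta N^{33}|\bigr),\\
|\wh Q^3|&\le C\bigl(\e|\xi||N^{hh}|+|\xi||N^{3h}|+|\zeta N^{33}|\bigr).
\end{aligned}
\end{equation}

Let us prove \eqref{b1}. Set $F_1=|\xi||N^{hh}|$, $F_2=|N^{3h}|$ and $F_3=|\zeta N^{33}|$. By \eqref{point}, \eqref{p3}, \eqref{p4} and \eqref{basic}, the left-hand side is at most a constant times
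\begin{multline*}
|\se^2F_1|_{4,t}+Z|\se^2F_2|_{4,t}+|\se^2F_2|_{5,t}\\
+Z\bigl(\|F_3\|_{L^\infty}+\ell_t^{-1}|\se^2F_3|_{3,t}\bigr)+\ell_t^{-1}|\se^2F_3|_{4,t}.
\end{multline*}
By \eqref{heat1} and \eqref{heat2}, this is bounded by
$$
C(Z+\sigma)\bigl(|F_1|_{3,s}+|F_2|_{4,s}+\|F_3\|_{L^\infty}+\ell_s^{-1}|F_3|_{3,s}\bigr).
$$
It remains to bound these four norms by $C\ell_s^2\,[f]_s*[f']_s$. By Minkowski's inequality we may fix the vertical frequencies of the two factors. We use
\begin{equation}\label{factors}
|\wh f^3|_{4,s}+\bigl||\xi|\wh f^h\bigr|_{3,s}\le\ell_s[f]_s,\qquad\langle\wh f^h\rangle_s\le[f]_s.
\end{equation}
For $F_1$ we distribute $|\xi|$ on the two factors and apply \eqref{p2} with $k=3$. For $F_2$ we apply \eqref{p2} with $k=4$. For $F_3$ we write
$$
\partial_3(f^3f'^3)=-f'^3\dive_hf^h-f^3\dive_hf'^h.
$$
The $L^\infty$ norm is then estimated by the Cauchy-Schwarz inequality, and the other norm by \eqref{p1}.

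Let us prove \eqref{b2}. Now $N^{33}=0$. By \eqref{point}, \eqref{p3}, \eqref{basic} and \eqref{heat1}, the left-hand side is at most
$$
C\sigma\ell_t\bigl(|N^{hh}|_{4,s}+\ell_t^{-1}|\se\,\zeta N^{3h}|_{3,t}+\ell_t^{-1}|\se N^{3h}|_{4,t}\bigr).
$$
Let $P=(Z\nu_s)*[f]_s$. By \eqref{p2}, $|N^{hh}|_{4,s}\le C\ell_sP$. Next we use the identity $\partial_3(V^hf^3)=f^3\partial_3V^h-V^h\dive_hf^h$. Together with \eqref{factors}, \eqref{p1} and the Cauchy-Schwarz inequality, it gives
$$
\|\zeta N^{3h}\|_{L^\infty}+\ell_s^{-1}|\zeta N^{3h}|_{3,s}+\|N^{3h}\|_{L^\infty}+\ell_s^{-1}|N^{3h}|_{4,s}\le C\ell_sP.
$$
We conclude by \eqref{heat2}.
\end{proof}

\section{The two dimensional flow and the linearized equation}

This section contains the proofs of Propositions \ref{twoD} and \ref{lin}. The size of $V$ is handled by the following lemma, in which
$$
\sk(t,s)=(t-s)^{-1/2}(1+s)^{-3/4}.
$$

\begin{lemma}\label{volt}
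Let $j\in\{0,1/4\}$. Consider a Banach space of functions of time whose norm is $\sup_t(1+t)^jn_t(f(t))$ for some norms $n_t$. Let $\mathcal A$ be a linear operator on this space such that
$$
n_t(\mathcal Af(t))\le C_0\int_0^t\sk(t,s)\,n_s(f(s))\,ds.
$$
Then $\mathcal A$ is bounded and $\Id-\mathcal A$ is invertible, with bounds depending only on $C_0$.
\end{lemma}

\begin{proof}
Splitting the integrals at $t/2$, we find
\begin{equation}\label{kint}
\int_0^t\sk\,ds\le\frac C{(1+t)^{1/4}},\qquad\int_0^t\frac{\sk\,ds}{(1+s)^{1/4}}\le\frac{C\log(2+t)}{(1+t)^{1/2}}.
\end{equation}
Let $p(t)=(1+t)^{-j}e^{\mu t/(1+t)}$ with $\mu>0$, and let $I(t)=p(t)^{-1}\int_0^t\sk(t,s)p(s)\,ds$. By \eqref{kint} there is $t_0$, independent of $\mu$, such that $C_0I(t)\le1/2$ for $t\ge t_0$. For $t\le t_0$,
$$
I(t)\le(1+t_0)^j\int_0^t(t-s)^{-1/2}e^{-\mu(t-s)/(1+t_0)^2}ds,
$$
which is at most $1/(2C_0)$ if $\mu$ is large. Thus $\mathcal A$ has norm at most $1/2$ for the equivalent norm $\sup_tn_t(f(t))/p(t)$.
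\end{proof}

\begin{proof}[Proof of Proposition \ref{twoD}]
No constant in this proof depends on $\kappa$. We consider complex divergence free fields on $\Omega_h$, with zero mean if $\Omega_h=\T^2$. For such fields \eqref{p1} holds for all $t\ge0$, because $\sum_{\xi\ne0}\omega_t^{-4}\le C\ell_t^4$ in the periodic case.

Let $H$ be the Hilbert space of those fields which belong to $H^4\cap\dot H^{-1/2}$. Let $Y$ be the space of continuous functions of $t\ge0$ with values in $H^4$ such that
$$
\|U\|_Y=\sup_{t\ge0}\,(1+t)^{1/4}|\wh U(t)|_{4,t}<\infty.
$$
We write the two dimensional equations as $U=e^{t\Delta_h}U_0+B(U,U)$, with $B$ bilinear and symmetric. The heat flow maps $H$ continuously into $Y$, by \eqref{heat1} and the inequality $e^{-t|\xi|^2/2}\le C(1+t)^{-1/4}(1+|\xi|^{-1/2})$. By \eqref{heat1} and \eqref{p1},
$$
|\wh{B(U,U')}(t)|_{4,t}\le C\|U\|_Y\int_0^t\sk(t,s)\,|\wh{U'}(s)|_{4,s}\,ds.
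$$
By Lemma \ref{volt}, $B$ is continuous on $Y$, and $\Id-B(U,\cdot)$ is invertible for every $U\in Y$. It follows that solutions in $Y$ are unique. By the implicit function theorem, the set $\mathcal O$ of data in $H$ which have a solution in $Y$ is open, and the solution map $\mathcal S:\mathcal O\to Y$ is holomorphic.

The set $\mathcal O$ contains all the real elements of $H$. Indeed, for real data the solution is global in $H^4$, and on $\T^2$ it decays exponentially. On $\R^2$ we use two known results. By \cite{W}, the bound $\|e^{t\Delta_h}U_0\|_{L^2}=O(t^{-1/4})$ implies $\|U(t)\|_{L^2}=O(t^{-1/4})$. By \cite{SW}, this in turn implies $\|\nabla^kU(t)\|_{L^2}=O(t^{-1/4-k/2})$ for every $k$.

By assumption, $z\mapsto V_0^h(\cdot,z)$ extends to a holomorphic function on $\{|\operatorname{Im}z|<a\}$ with values in $H$. On $\{|\operatorname{Im}z|\le a/2\}$ it is Lipschitz, it tends to zero at infinity, and its $L^2$ norms on horizontal lines are bounded. The closure of the image of the real line is a compact subset of $\mathcal O$. Hence, for $a_1$ small enough, so is the closure of the image of $\{|\operatorname{Im}z|\le2a_1\}$. Since $\mathcal S(0)=0$, we have $\|\mathcal S(U_0)\|_Y\le C\|U_0\|_H$ on this compact set.

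Thus, for each $t$, the map $z\mapsto V^h(t,\cdot,z)$ is holomorphic in that strip. Measured with $|\cdot|_{4,t}$, its $L^2$ norms on horizontal lines are at most $C(1+t)^{-1/4}$. The Paley-Wiener theorem gives $\|e^{2a_1|\zeta|}\nu_t\|_{L^2}\le C(1+t)^{-1/4}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Let $n_t(f)=\|e^{a|\zeta|}[f]_t\|_{L^2}$. We estimate the three terms on the right of \eqref{eqg}.

\emph{The heat flow.} Let $\Lambda_1=\min(\Lambda,1)$ and
$$
\phi=e^{a|\zeta|}(1+|\xi|)^4\bigl(|\wh f_0^h|+\Lambda_1^{-1}|\wh f_0^3|\bigr).
$$
Then $\|\phi\|_{L^2}\le C\delta$. Indeed, where $|\xi|\le1$, we use the bound on $|D_h|^{-1}f_0^3$ if $|\zeta|\le1$, and the inequality $|\wh f_0^3|\le|\xi||\wh f_0^h|$ if $|\zeta|\ge1$.

We apply \eqref{heat1} with $s=0$, so that $\se=e^{-t|\xi|^2/2}$, and we note that $\Lambda\le(1+|\xi|)\Lambda_1$. With all norms taken in $\xi$, this gives
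$$
\ell_te^{a|\zeta|}[e^{t\Delta_\e}f_0]_t\le C\|\Lambda_1\se\,\phi\|_{L^2}+\|\se^2(1+|\xi|)^{-4}\phi\|_{L^1}+\ell_t\cL^{-1/2}\|\phi\|_{L^2}.
$$
Each term is at most $C\ell_t\|\phi\|_{L^2}$, because $\Lambda_1\se\le C\ell_t$ and $\se(1+|\xi|)^{-4}\le C\omega_t^{-4}$. By the Cauchy-Schwarz inequality and \eqref{volume}, the square of the second term is also at most $C\ell_t\int\Lambda\se^2\phi^2d\xi$. Now, uniformly in $\xi$,
$$
\int_0^{\kappa^{-2}}\bigl(\Lambda^2\se^2+\ell_t\Lambda\se^2+\ell_t^2\cL^{-1}\bigr)dt\le C.
$$
Integrating in $\zeta$, we find that $\gamma_0(t)=n_t(e^{t\Delta_\e}f_0)$ satisfies the bound stated for $\gamma$.

\emph{The error term.} The two dimensional nonlinearity is obtained from \eqref{Q} by setting $\e=0$. With $N=\wh{V\otimes V}$ we therefore have
$$
|\wh\cE^h|\le\e^2\zeta^2|\wh V|+C\e|\zeta||N^{hh}|,\qquad|\wh\cE^3|\le C\e^2|\zeta||N^{hh}|.
$$
By \eqref{p3}, \eqref{p1}, \eqref{heat1} and \eqref{basic},
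$$
[e^{(t-s)\Delta_\e}\cE(s)]_t\le C\e^2Z^2\nu_s+C\e\ell_sZ(\nu_s*\nu_s).
$$
By Proposition \ref{twoD} and the inequality $\e\le\sqrt2\,\ell_s$, we get $n_t(e^{(t-s)\Delta_\e}\cE(s))\le C\e(1+s)^{-3/4}$. Hence $n_t(\cI\cE(t))\le C\e\kappa^{-1/2}\le C\e^{1/2}$.

\emph{The operator $\cK$.} By \eqref{b2}, Young's inequality and Proposition \ref{twoD}, $\cK$ satisfies the hypothesis of Lemma \ref{volt} with $j=0$. So \eqref{eqg} has a solution with $\sup\gamma\le C\delta$. Inserting this bound in \eqref{eqg} and using \eqref{kint}, we obtain
$$
\gamma(t)\le\gamma_0(t)+C\e^{1/2}+C\delta(1+t)^{-1/4}.
$$
The integral bound follows, since $\e\int_0^{\kappa^{-2}}dt/(1+t)\le3\e\cL\le3\delta^2$.
\end{proof}

\section{The gain of one vertical derivative}\label{secgain}

We prove Proposition \ref{nonlin}. The factor $Z$ in \eqref{b1} is compensated by letting the radius of analyticity decrease. For constants $K$ and $\lambda$ to be chosen, let
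$$
\theta(t)=\int_0^t\bigl(\gamma(s)+K\delta^2\bigr)\frac{ds}{1+s},\qquad\rho(t)=\frac a2-\lambda\theta(t),\qquad\Gamma_t(\zeta)=Z^{-2}e^{-\rho(t)Z}.
$$
By Proposition \ref{lin}, the Cauchy-Schwarz inequality and the assumption on $T$,
\begin{equation}\label{theta}
\theta(T)+\sup_{t\le T}\bigl(\gamma(t)+K\delta^2\bigr)\le C(\eta_0+K\eta_0^2).
\end{equation}
We shall choose $\eta_0$ last, and in such a way that $\lambda\theta(T)\le a/4$. Then $\rho$ takes its values in $[a/4,a/2]$, and the constants below do not depend on $K$ or $\lambda$. We work in the Banach space of real divergence free fields on $[0,T]$ with norm
$$
\|r\|_*=\sup_{t\le T}\bigl\|[r(t)]_t/\Gamma_t\bigr\|_{L^\infty}.
$$

The weight $Z$ is subadditive and submultiplicative, and $Z^{-2}*Z^{-2}\le CZ^{-2}$. Hence, for nonnegative $\phi$,
\begin{equation}\label{vert}
\Gamma_s*\Gamma_s\le C\Gamma_s,\qquad\phi*\Gamma_s\le\|Z^2e^{a|\zeta|/2}\phi\|_{L^1}\Gamma_s.
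\end{equation}
For $s\le t$ we have
\begin{equation}\label{damp}
\Gamma_s=e^{-\lambda Z(\theta(t)-\theta(s))}\,\Gamma_t\le\Gamma_t.
\end{equation}
Finally, $\sigma\le\sqrt2$ when $1+s\le(1+t)/2$, and the integral of $\sigma/(1+s)$ over the remaining values of $s$ is at most $4$. So for any nonnegative function $\varphi$,
\begin{equation}\label{sigma}
\int_0^t\sigma\varphi(s)\frac{ds}{1+s}\le\sqrt2\int_0^t\varphi(s)\frac{ds}{1+s}+4\sup\varphi.
\end{equation}

By \eqref{b2}, \eqref{vert}, \eqref{damp} and Proposition \ref{twoD}, Lemma \ref{volt} applies to $\cK$ for the norm $\|\cdot\|_*$. Thus $(\Id-\cK)^{-1}$ is bounded by a constant, and \eqref{eqr} becomes
$$
r=\Psi(r):=(\Id-\cK)^{-1}\cI Q(g+r,g+r).
$$

We first estimate $\Psi(0)$. The Cauchy-Schwarz inequality gives $[g]_s*[g]_s\le\gamma(s)^2e^{-a|\zeta|}$. By \eqref{b1}, \eqref{sigma} and Proposition \ref{lin},
$$
[\cI Q(g,g)(t)]_t\le C\delta^2Ze^{-a|\zeta|}\le C\delta^2\,\Gamma_t.
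$$

Next let $r$ and $r'$ belong to the closed ball of radius $K\delta^2$. By \eqref{vert},
$$
[2g+r+r']_s*[r-r']_s\le C\bigl(\gamma(s)+K\delta^2\bigr)\,\Gamma_s\,\|r-r'\|_*.
$$
We insert this in \eqref{b1}. By \eqref{damp}, the factor $Z$ contributes
$$
\int_0^tZ\,\dot\theta(s)\,\Gamma_s\,ds=\Gamma_t\int_0^tZ\,\dot\theta(s)\,e^{-\lambda Z(\theta(t)-\theta(s))}ds\le\frac1\lambda\,\Gamma_t.
$$
By \eqref{sigma} and \eqref{theta}, the factor $\sigma$ contributes at most $C(\eta_0+K\eta_0^2)\Gamma_t$. Since $Q$ is symmetric, we have proved that, for some constant $C_*$,
$$
\|\Psi(0)\|_*\le C_*\delta^2,\qquad\|\Psi(r)-\Psi(r')\|_*\le C_*\Bigl(\frac1\lambda+\eta_0+K\eta_0^2\Bigr)\|r-r'\|_*.
$$
We take $K=2C_*$ and $\lambda=4C_*$. We then take $\eta_0$ so small that $C_*(\eta_0+K\eta_0^2)\le1/4$ and $\lambda\theta(T)\le a/4$. Then $\Psi$ maps the ball into itself and is a contraction. As $\Gamma_t\le Z^{-2}e^{-a|\zeta|/4}$, its fixed point satisfies the required bound. \qed

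\section{The loss of uniform bounds beyond the threshold}\label{secloss}

We prove Theorem \ref{th2}. We restrict the equation to the plane of symmetry, as W. E and B. Engquist \cite{EE} did for the Prandtl equation. This gives, up to an error, a viscous equation of stagnation point type (compare \cite{GFD}). Its nonlinearity is quadratic in two dimensions, which is Fujita's critical case \cite{Fu,Ha}. We treat it by the test function method of M. Ikeda and M. Sobajima \cite{IS}, after absorbing the transport term by a Hardy inequality.

In this section the constants $C$, $c$, $c_0$, $c_1$ and $K$ depend only on $f_0$. We choose $C_1$ at the end, and we take $C_\beta\ge\max(1,2C_1/\beta)$, so that $\e\le1/e$ and $T\le\e^{-\beta/2}$. Arguing by contradiction, we assume that $v$ is smooth on $[0,T]$ and that
$$
\|Z^5\wh v(t)\|_{L^2}\le C\e^{-1+\beta}\qquad\text{for }t\le T.
$$

\subsection{The equation on the plane of symmetry}
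By uniqueness, $v$ has the same symmetries as $f_0$. So $v^3$ vanishes on $\{x_3=0\}$, and
$$
b(t,x_h)=-\partial_3v^3(t,x_h,0)=\dive_hv^h(t,x_h,0)
$$
is radial. We differentiate the third equation of \eqref{RNS} in $x_3$ and restrict it to this plane. This gives
$$
\partial_tb+\dive_h(v^hb)-\Delta_hb=2b^2+E,\qquad E=\e^2(\partial_3^2q-\partial_3^3v^3)|_{x_3=0}.
$$
Let $b_0=b(0,\cdot)$. For a test function $\psi(t,x_h)$ which vanishes for $t\ge T$, we thus have
\begin{equation}\label{weak}
\int b_0\psi(0)+\iint\bigl(2b^2\psi+b\,v^h\cdot\nabla_h\psi+b(\partial_t\psi+\Delta_h\psi)+E\psi\bigr)=0.
\end{equation}
Put $y=|x_h|^2$ and $m(t,y)=\int_0^yb\,dy'$. The divergence theorem gives $x_h\cdot v^h=m/2$. Hence, for radial $\psi$,
\begin{equation}\label{radial}
v^h\cdot\nabla_h\psi=m\,\partial_y\psi.
\end{equation}

\begin{lemma}\label{error}
For $t\le T$ and any function $\phi$ of $x_h$,
$$
\Bigl|\int E\phi\,dx_h\Bigr|\le C\e^{2\beta}|\log\e|\,\bigl(\|\phi\|_{L^1}+\|\wh\phi\|_{L^1}\bigr).
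$$
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality, $\int Z^4\|\wh v\|_{L^2(d\xi)}d\zeta\le C\e^{-1+\beta}$. So the term $\e^2\partial_3^3v^3$ contributes at most $C\e^{1+\beta}\|\phi\|_{L^2}$, which is acceptable.

Let $N=\wh{v\otimes v}$. We have $|\wh q|\le C(1+\zeta^2/d)|N|$ and $\zeta^2/d\le Z^2/(|\xi|^2+\e^2)$. Therefore
$$
\zeta^2|\wh q|\le C\Bigl(1+\frac1{|\xi|^2+\e^2}\Bigr)Z^4|N|,\qquad\int Z^4\|N\|_{L^\infty(d\xi)}d\zeta\le C\e^{-2+2\beta}.
$$
To conclude, we note that $\int|\wh\phi|(|\xi|^2+\e^2)^{-1}d\xi\le\|\wh\phi\|_{L^1}+C|\log\e|\,\|\phi\|_{L^1}$.
\end{proof}

For $2\le R\le T$ we define
$$
\psi_R=\Bigl(1-\frac tR\Bigr)_+^2\Bigl(1+\frac yR\Bigr)^{-2},\qquad J(R)=\iint b^2\psi_R\,dx_hdt.
$$
By Lemma \ref{error} and the inequalities $R\le\e^{-\beta/2}$ and $\delta^2|\log\e|\ge C_\beta$,
\begin{equation}\label{Esmall}
\Bigl|\iint E\psi_R\Bigr|\le CR^2\e^{2\beta}|\log\e|\le C\e^\beta|\log\e|\le\frac{C\delta^2}{\beta^2C_\beta}.
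\end{equation}

\subsection{A lower bound for $J$}
The function $b_0/\delta$ is radial, nonzero and independent of $\delta$. So there is a fixed radial $\chi\in C_c^\infty(\R^2)$ such that $\int b_0\chi=\delta$. Let $D$ be a disc centered at the origin which contains the support of $\chi$, and let $I=\int_0^1\int_Db^2$.

We use \eqref{weak} with $\psi=(1-t)_+\chi$. We have $|m|\le C\|b\|_{L^2(D)}$ on $D$, so \eqref{radial} and Lemma \ref{error} give
$$
\delta\le C(I+I^{1/2})+\frac{C\delta^2}{\beta^2C_\beta}.
$$
For $C_\beta$ large enough the last term is at most $\delta/2$. Since $\delta\le1$, we get $I\ge c\delta^2$. As $\psi_R\ge c$ on $[0,1]\times D$, we conclude that
\begin{equation}\label{Jlow}
J(R)\ge c_0\delta^2\qquad\text{for }2\le R\le T.
\end{equation}

\subsection{The differential inequality}
We now use \eqref{weak} with $\psi=\psi_R$, and we consider the terms in turn.

\emph{The transport term.} We have $m(t,0)=0$, and $m=O(y^{1/2})$ because $b\in L^2$. An integration by parts gives
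$$
\int_0^\infty\frac{m^2\,dy}{(R+y)^4}=\frac23\int_0^\infty\frac{mb\,dy}{(R+y)^3}.
$$
By the Cauchy-Schwarz inequality it follows that
$$
\int_0^\infty\frac{mb\,dy}{(R+y)^3}\le\frac23\int_0^\infty\frac{b^2\,dy}{(R+y)^2}.
$$
Since $dx_h=\pi\,dy$ for radial functions, \eqref{radial} yields
$$
\iint\bigl(2b^2\psi_R+b\,v^h\cdot\nabla_h\psi_R\bigr)\ge\Bigl(2-\frac43\Bigr)J(R)=\frac23J(R).
$$

\emph{The initial data.} As $b_0$ is a divergence, its integral vanishes. Since $|\psi_R(0)-1|\le2|x_h|^2/R$, we get $|\int b_0\psi_R(0)|\le C\delta/R$.

\emph{The linear term.} With $\tau=t/R<1$ and $z=y/R$, we have
$$
R\,\partial_R\psi_R=2\psi_R\Bigl(\frac\tau{1-\tau}+\frac z{1+z}\Bigr),\qquad|\partial_t\psi_R+\Delta_h\psi_R|\le\frac{C\psi_R}{R(1-\tau)}.
$$
Therefore
$$
\int_0^R\!\!\int\frac{|\partial_t\psi_R+\Delta_h\psi_R|^2}{R\,\partial_R\psi_R}\,dx_hdt\le C\int_0^1\!\!\int_0^\infty\frac{(1+z)^{-2}}{\tau+z/(1+z)}\,dz\,d\tau=2C\log2.
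$$
By the Cauchy-Schwarz inequality, the linear term in \eqref{weak} is at most $C(RJ'(R))^{1/2}$ in absolute value.

Combining these estimates with \eqref{Esmall}, we obtain
$$
\frac23J(R)\le C\bigl(RJ'(R)\bigr)^{1/2}+\frac{C\delta}R+\frac{C\delta^2}{\beta^2C_\beta}.
$$
Let $R_0=K/\delta$ with $K\ge2$. If $K$ and $C_\beta$ are large enough, \eqref{Jlow} shows that the sum of the last two terms is at most $J(R)/3$ for $R_0\le R\le T$. On that interval we then have $RJ'\ge c_1J^2$. Integrating this inequality and using \eqref{Jlow} again, we find
$$
c_1\log\frac T{R_0}\le\frac1{J(R_0)}\le\frac1{c_0\delta^2}.
$$
Whether or not $T\ge R_0$, it follows that
$$
\frac{C_1}{\delta^2}=\log T\le\frac1{\delta^2}\Bigl(\log K+1+\frac1{c_0c_1}\Bigr).
$$
This is a contradiction if $C_1$ is chosen larger than the constant in parentheses, which depends only on $f_0$. Theorem \ref{th2} is proved. \qed

\begin{thebibliography}{99}

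\bibitem{Ch} J.-Y. Chemin, Le syst\`eme de Navier-Stokes incompressible soixante dix ans apr\`es Jean Leray, {\it S\'emin. Congr.}, {\bf 9}, 2004, pages 99--123.

\bibitem{CG} J.-Y. Chemin and I. Gallagher, Large, global solutions to the Navier-Stokes equations, slowly varying in one direction, {\it Trans. Amer. Math. Soc.}, {\bf 362}, 2010, pages 2859--2873.

\bibitem{CGP} J.-Y. Chemin, I. Gallagher and M. Paicu, Global regularity for some classes of large solutions to the Navier-Stokes equations, {\it Ann. of Math.}, {\bf 173}, 2011, pages 983--1012.

\bibitem{CHL} Y. Chen, B. Han and Z. Lei, Global regularity to the Navier-Stokes equations for a class of large initial data, arXiv:1503.05659.

\bibitem{EE} W. E and B. Engquist, Blowup of solutions of the unsteady Prandtl's equation, {\it Comm. Pure Appl. Math.}, {\bf 50}, 1997, pages 1287--1293.

\bibitem{Fj} M. Fujii, Global solutions to the Navier-Stokes equations with large vertical velocities in $\dot B^{-1}_{\infty,\sigma}(\R^3)$, arXiv:2607.04918.

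\bibitem{Fu} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, {\it J. Fac. Sci. Univ. Tokyo Sect. I}, {\bf 13}, 1966, pages 109--124.

\bibitem{FK} H. Fujita and T. Kato, On the Navier-Stokes initial value problem I, {\it Arch. Rational Mech. Anal.}, {\bf 16}, 1964, pages 269--315.

\bibitem{GFD} J. D. Gibbon, A. S. Fokas and C. R. Doering, Dynamically stretched vortices as solutions of the 3D Navier-Stokes equations, {\it Physica D}, {\bf 132}, 1999, pages 497--510.

\bibitem{Ha} K. Hayakawa, On nonexistence of global solutions of some semilinear parabolic differential equations, {\it Proc. Japan Acad.}, {\bf 49}, 1973, pages 503--505.

\bibitem{IS} M. Ikeda and M. Sobajima, Upper bound for lifespan of solutions to certain semilinear parabolic, dispersive and hyperbolic equations via a unified test function method, arXiv:1710.06780.

\bibitem{JK} F. John and S. Klainerman, Almost global existence to nonlinear wave equations in three space dimensions, {\it Comm. Pure Appl. Math.}, {\bf 37}, 1984, pages 443--455.

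\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations, {\it Adv. Math.}, {\bf 157}, 2001, pages 22--35.

\bibitem{PZ1} M. Paicu and Z. Zhang, Global regularity for the Navier-Stokes equations with some classes of large initial data, {\it Anal. PDE}, {\bf 4}, 2011, pages 95--113.

\bibitem{PZ2} M. Paicu and Z. Zhang, Global well-posedness for 3D Navier-Stokes equations with ill-prepared initial data, {\it J. Inst. Math. Jussieu}, {\bf 13}, 2014, pages 395--411.

\bibitem{SW} M. E. Schonbek and M. Wiegner, On the decay of higher-order norms of the solutions of Navier-Stokes equations, {\it Proc. Roy. Soc. Edinburgh Sect. A}, {\bf 126}, 1996, pages 677--685.

\bibitem{UY} M. Ukhovskii and V. Iudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, {\it J. Appl. Math. Mech.}, {\bf 32}, 1968, pages 52--61.

\bibitem{W} M. Wiegner, Decay results for weak solutions of the Navier-Stokes equations on $\R^n$, {\it J. London Math. Soc.}, {\bf 35}, 1987, pages 303--313.

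\end{thebibliography}
\end{document}
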